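\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=32mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\newtheorem{es}{Example}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\F}{\mathcal F}
\newcommand{\up}[1]{{#1}^{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{A straight-line retraction onto the toric Salvetti complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of d'Antonio and Delucchi \cite{dD}
that the nerve of the Salvetti category of a complexified toric
arrangement embeds in the complement as a deformation retract.

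The retraction is given by a closed formula, and the homotopy follows
straight lines. Only barycentric subdivision and convexity are used.
\end{abstract}

\section*{Introduction}

A \emph{toric arrangement} consists of finitely many level sets of
characters of a complex torus. Since the work of De Concini and Procesi
\cite{DP}, complements of toric arrangements have been studied in analogy
with complements of hyperplanes. For complexified real hyperplanes the
basic tool is the complex of Salvetti \cite{Sal}, a combinatorially
defined deformation retract of the complement.

Moci and Settepanella \cite{MS} carried this complex over to the torus
and described it combinatorially for \emph{thick} arrangements. Then
d'Antonio and Delucchi \cite{dD} attached to every essential complexified
toric arrangement an acyclic category, the \emph{Salvetti category}, and
proved that its nerve embeds in the complement as a deformation retract.
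Their proof takes Salvetti's deformation for an infinite periodic
arrangement, relies on \cite{MS} for its descent to the torus, and
identifies the quotient by a criterion of Babson and Kozlov \cite{BK}.

Two other approaches to theorems of this kind are known. The first uses
open covers and a nerve theorem. It was followed for hyperplanes by Paris
\cite{Par}, by Yoshinaga \cite[\S 6.1]{Yos} and recently by
Dorpalen-Barry, Dugger and Proudfoot \cite{DDP}. It yields a homotopy
equivalence, and an embedded deformation retract requires a further
argument. The second goes back to Bj\"orner and Ziegler \cite{BZ}, who
realize the link of an arrangement as a subcomplex of a regular cell
decomposition of a sphere. It grew into the theory of totally normal
cellular stratified spaces, see Furuse, Mukouyama and Tamaki
\cite[Theorem 2.50]{FMT}, which Deshpande \cite{Des} applied to
arrangements of submanifolds. This does give deformation retracts. One
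has to equip the strata with cell structures, check total normality, and
invoke a general retraction theorem for such spaces.

Our goal is to prove the theorem of d'Antonio and Delucchi without any of
these results, Salvetti's theorem included. We simply write down the
barycentric coordinates of the retraction, in formula \eqref{eq:weights}.
Two short lemmas show that they define a point of the complex and that
they fix the complex, and this is all the topology that is needed.
Injectivity of the embedding follows at once, and periodicity can be read
off the formula.

Several ingredients are not new. The decomposition \eqref{eq:strata} of
the complement is the one underlying \cite{Sal,BZ}, and the embedding is
Salvetti's, up to the choice of imaginary parts. The passage to a
periodic arrangement follows \cite{MS,dD}, and descriptions of the toric
Salvetti complex through local arrangements appear in \cite{dD2,CD}.
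Normalizing some coordinates and then moving along a segment is the
classical way to retract the complement of a full subcomplex
\cite[Lemma 70.1]{Mun}. What we add is formula \eqref{eq:weights} with
Lemmas \ref{lm:chain} and \ref{lm:fix}, which we have not found in the
literature.

Section \ref{sec:background} fixes notation for hyperplane arrangements
and nerves. Section \ref{sec:toric} recalls toric arrangements and
restates the condition defining the Salvetti category as an inclusion of
cones. In Section \ref{sec:salvetti} we state and prove the result,
Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Arrangements of hyperplanes}\label{sec:hyp}

Let $\B$ be a locally finite set of affine hyperplanes in a Euclidean
vector space $V$. It cuts $V$ into relatively open convex \emph{faces},
ordered by $F\le G$ if $F\subseteq\overline G$. The maximal faces are the
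\emph{chambers}. We suppose that all faces are bounded, so that their
closures form a locally finite complex of polytopes.

Let $b_F\in F$ be the average of the vertices of $\overline F$. By
barycentric subdivision, every $x\in V$ is in exactly one way a convex
combination
\[
  x=\sum_F t_F(x)\,b_F
\]
in which the faces with $t_F(x)>0$ form a chain. We call this chain the
\emph{flag} of $x$. Its largest element is the face containing $x$. The
functions $t_F$ are continuous, and near any point all but finitely many
of them vanish identically.

For $H\in\B$ let $H_0$ be the linear hyperplane parallel to $H$.

\begin{defi}
A \emph{cone at} the face $F$ is a connected component of
$V\setminus\bigcup_{H\supseteq F}H_0$. Let $P$ be the set of pairs
$(F,K)$, where $K$ is a cone at $F$, ordered by
\[
  (F,K)\le(G,K')\iff F\le G\ \text{ and }\ K\subseteq K'.
\]
\end{defi}

The cones at $F$ are finitely many disjoint open sets, each closed under
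sums and positive multiples. The only cone at a chamber is $V$. If
$F\le G$, every hyperplane containing $G$ contains $F$, so each cone $K$
at $F$ lies in a unique cone at $G$. We denote that cone by $K_G$.

Write $(x,y)$ for $x+iy\in V\otimes\mathbb C$. The complexification of
$H$ is $H\times H_0$, and so the complement of the complexified
arrangement is the disjoint union
\begin{equation}\label{eq:strata}
  M(\B)=\bigcup_{(F,K)\in P}F\times K .
\end{equation}

A small ball around $x\in F$ meets only the hyperplanes that contain $F$.
Hence the chambers $C\ge F$ correspond bijectively to the cones $K$ at
$F$, by
\begin{equation}\label{eq:cone}
  K=\{y\in V:\ x+\varepsilon y\in C\text{ for all small }\varepsilon>0\}.
\end{equation}
In these terms $P$ is the usual Salvetti poset with its order reversed.

\subsection{Acyclic categories}

A small category is \emph{acyclic} if all its isomorphisms and all its
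endomorphisms are identities. Its \emph{nerve} $\Delta(\cdot)$ has one
$k$-simplex for each chain of $k$ composable non-identity morphisms. The
faces of this simplex are obtained by omitting objects from the chain,
composing morphisms where necessary. Opposite categories have
homeomorphic nerves. We write the points of the nerve of the poset $P$ as
formal convex combinations $\sum s_p\,p$ supported on chains.

\section{Toric arrangements}\label{sec:toric}

Let $\Lambda$ be a lattice of rank $n$, regarded as the group of
characters of the torus $T_\Lambda=\Hom(\Lambda,\mathbb C^*)$.

\begin{defi}
A \emph{complexified toric arrangement} is a finite set $\A$ of pairs
$(\chi,a)$ with $\chi\in\Lambda$ nontrivial and $a\in S^1$. Its
\emph{complement} $M(\A)$ is obtained by removing the hypersurfaces
$\{\chi=a\}$ from $T_\Lambda$. It is \emph{essential} if its characters
span a sublattice of rank $n$.
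\end{defi}

\begin{assu}
As in \cite[Assumption 1]{dD}, all toric arrangements are complexified
and essential.
\end{assu}

\subsection{Covering spaces}

Put $V=\Hom(\Lambda,\mathbb R)$, with any inner product, and
$L=\Hom(\Lambda,\mathbb Z)$. The map
$(x,y)\mapsto\exp\bigl(2\pi i(x+iy)\bigr)$ identifies $T_\Lambda$ with
$(V\times V)/L$, where $L$ translates the first factor. Since $|a|=1$,
the hypersurface $\{\chi=a\}$ lifts to the union of the sets
$H\times H_0$ with
\[
  H=\{x\in V:\ x(\chi)=c\},\qquad c\in\mathbb R,\quad e^{2\pi ic}=a .
\]
These hyperplanes form a locally finite, $L$-invariant arrangement
$\up\A$, and
\[
  M(\A)=M(\up\A)/L .
\]
The faces of $\up\A$ are bounded, because $n$ independent characters
already cut $V$ into parallelepipeds. From now on we use the notation of
Section \ref{sec:hyp} for $\B=\up\A$. For $\lambda\in L$ the faces $F$
and $F+\lambda$ have the same cones, so $L$ acts on $P$ by
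$(F,K)+\lambda=(F+\lambda,K)$.

The faces of $\up\A$ project to the cells of a decomposition of the
compact torus $V/L$. The \emph{face category} $\F(\A)$ has these cells as
objects, and one morphism into a cell for each face of the polytope on
which the cell is modelled. That is, its objects are the $L$-orbits $[F]$
of faces, its morphisms are the $L$-orbits $[F\le G]$ of pairs, and
$[G\le G']\circ[F\le G]=[F\le G']$.

No nonzero translation preserves a bounded face. So, once $F$ is fixed,
\begin{equation}\label{eq:lift}
  \text{every morphism with source $[F]$ is $[F\le G]$ for exactly one $G$.}
\end{equation}
By \eqref{eq:cone} and \eqref{eq:lift}, the morphisms $m$ from $[F]$ to
chambers correspond bijectively to the cones at $F$. We write $K(m)$ for
the cone of $m$. It does not depend on the representative $F$.

\subsection{Restriction}

For a face $G$, let $\Lambda_G$ be the lattice of characters that are
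constant on $G$, and let $\A_G=\{(\chi,a)\in\A:\chi\in\Lambda_G\}$, an
arrangement in $T_{\Lambda_G}$. The restriction map
$T_\Lambda\to T_{\Lambda_G}$ induces a functor
$\pi_G\colon\F(\A)\to\F(\A_G)$, which depends only on $[G]$.

To describe it, let $W=\bigcap_{H\supseteq G}H_0$. This is the linear
space parallel to $G$, and it is the annihilator of $\Lambda_G$.
Restriction therefore lifts to the projection $\pi\colon V\to V/W$, and
$\up{(\A_G)}$ consists of the hyperplanes $\pi(H)$ with $H\in\up\A$ and
$W\subseteq H_0$. The functor $\pi_G$ sends $[F\le F']$ to the orbit of
the pair of faces containing $\pi(F)$ and $\pi(F')$.

\begin{lemma}\label{lm:restriction}
Let $F\le G$, and let $m$ and $m'$ be morphisms to chambers with sources
$[F]$ and $[G]$, respectively. Then
\[
  \pi_G(m)=\pi_G(m')\iff K(m)\subseteq K(m').
\]
\end{lemma}

\begin{proof}
The map $\pi$ collapses $\overline G$, and with it $F$, to a point $o$.
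The hyperplanes of $\up{(\A_G)}$ through $o$ are the $\pi(H)$ with
$H\supseteq G$. So $o$ is a vertex, and $K'\mapsto\pi(K')$ is a bijection
from the cones at $G$ to the cones at $o$. By \eqref{eq:cone} the cone of
$\pi_G(m)$ contains $\pi(K(m))$, hence equals $\pi(K(m)_G)$. Likewise the
cone of $\pi_G(m')$ is $\pi(K(m'))$. A morphism from $[o]$ to a chamber
is determined by its cone, so the two morphisms agree exactly when
$K(m)_G=K(m')$.
\end{proof}

\section{Toric Salvetti complex}\label{sec:salvetti}

\begin{defi}[{\cite[Section 3]{dD}}]
The objects of the \emph{Salvetti category} $\zeta=\zeta(\A)$ are the
morphisms of $\F(\A)$ whose target is a chamber. Let $m_1,m_2$ be
objects, with sources $[F_1],[F_2]$. If $\pi_{F_1}(m_1)=\pi_{F_1}(m_2)$,
there is one morphism $m_1\to m_2$ for each morphism $[F_2]\to[F_1]$ of
$\F(\A)$. Otherwise there is none. Composition is inherited from
$\F(\A)$.
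\end{defi}

\begin{thm}[{d'Antonio and Delucchi \cite[Theorem 1]{dD}}]\label{thm:main}
Let $\A$ be a complexified toric arrangement in $T_\Lambda$. Then
$\Delta(\zeta(\A))$ embeds in $M(\A)$ as a strong deformation retract.
\end{thm}

We first construct the embedding and the retraction for $M(\up\A)$, and
then divide by $L$.

\subsection{The retraction}\label{sec:retraction}

For each cone $K$ choose a vector $v_K$ such that the open ball of radius
$1$ around $v_K$ lies in $K$. The choice depends only on the set
$K\subseteq V$, and not on a face. Define a continuous map, affine on
each simplex, by
\[
  \iota\colon\Delta(P)\to V\times V,\qquad \iota(F,K)=(b_F,v_K).
\]
It sends the interior of the simplex $(F_0,K_0)<\dots<(F_k,K_k)$ into
$F_k\times K_k$. By \eqref{eq:strata}, its image lies in $M(\up\A)$.

For $z=(x,y)\in M(\up\A)$ and $p=(F,K)\in P$ set
\begin{equation}\label{eq:weights}
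  y_p=y-\sum_{G>F}t_G(x)\,v_{K_G},\qquad
  w_p(z)=\min\bigl\{t_F(x),\ \dist(y_p,V\setminus K)\bigr\},
\end{equation}
where the distance to the empty set is $+\infty$. Thus $y_p$ is what
remains of $y$ after removing what the faces above $F$ would contribute
if $z$ lay on a simplex with vertex $p$. Each $w_p$ is continuous and
nonnegative. Call $p$ \emph{active} at $z$ if $w_p(z)>0$, that is, if $F$
belongs to the flag of $x$ and $y_p\in K$.

\begin{lemma}\label{lm:chain}
Let $(G,K')\in P$ and $z\in G\times K'$. The pairs active at $z$ form a
chain with largest element $(G,K')$. In particular, each face carries at
most one active pair.
\end{lemma}

\begin{proof}
Let $F_0<\dots<F_k=G$ be the flag of $x$. A pair $p$ with face $F_k$ has
$y_p=y$, so $(G,K')$ is the one and only active pair with this face.

Let $p=(F_j,K)$ be active, with $j<k$. Put $K^+=K_{F_{j+1}}$ and
$p^+=(F_{j+1},K^+)$, so that $p<p^+$. The cones $K$ and $K^+$ lie in the
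same cone at each face above $F_{j+1}$. Hence
\[
  y_{p^+}=y_p+t_{F_{j+1}}(x)\,v_{K^+}.
\]
Both summands lie in $K^+$, so $p^+$ is active. The same equation shows
that $p^+$ determines $y_p$. It therefore determines $p$, because $K$ is
the cone at $F_j$ that contains $y_p$.

So $p\mapsto p^+$ injects the active pairs with face $F_j$ into those
with face $F_{j+1}$. It follows that each $F_j$ carries at most one
active pair, and that the active pairs form a chain
$p<p^+<\dots<(G,K')$.
\end{proof}

By Lemma \ref{lm:chain} we can define
\[
  r\colon M(\up\A)\to\Delta(P),\qquad
  r(z)=\frac{\sum_p w_p(z)\,p}{\sum_p w_p(z)} .
\]
This map is continuous: since $w_{(F,K)}(z)\le t_F(x)$, near any point
only finitely many of the continuous functions $w_p$ occur.

\begin{lemma}\label{lm:fix}
We have $r\circ\iota=\id$.
\end{lemma}

\begin{proof}
Let $s=\sum_{j=0}^k s_jp_j\in\Delta(P)$, with $p_j=(F_j,K_j)$,
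$p_0<\dots<p_k$ and all $s_j>0$. Put $z=(x,y)=\iota(s)$. Then $x$ has
flag $F_0<\dots<F_k$, with $t_{F_j}(x)=s_j$. Since $(K_j)_{F_l}=K_l$ for
$l>j$, we get
\[
  y_{p_j}=s_jv_{K_j}+\sum_{l<j}s_lv_{K_l}.
\]
The cone $K_j$ contains the open ball of radius $s_j$ around the first
term, and it contains each of the other terms. So it contains the open
ball of radius $s_j$ around $y_{p_j}$, and $w_{p_j}(z)=s_j$. Every face
in the flag of $x$ now carries an active pair $p_j$, so by Lemma
\ref{lm:chain} no other pair is active. Hence $r(z)=s$.
\end{proof}

\subsection{Passing to the torus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $z\in M(\up\A)$ and $0\le\tau\le1$ put
\[
  h_\tau(z)=(1-\tau)\,z+\tau\,\iota(r(z)).
\]
Let $z\in G\times K'$ with $(G,K')\in P$. By Lemma \ref{lm:chain},
$\iota$ sends every active pair into the convex set
$\overline G\times K'$, so this set contains $\iota(r(z))$. As $G$ is the
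relative interior of $\overline G$, we have $h_\tau(z)\in G\times K'$ for
$\tau<1$, while $h_1(z)$ lies in the image of $\iota$. Thus $h$ is a
homotopy within $M(\up\A)$ from the identity to $\iota\circ r$. By Lemma
\ref{lm:fix} it fixes the image of $\iota$ pointwise.

For $\lambda\in L$ we have $b_{F+\lambda}=b_F+\lambda$. Hence
$t_{F+\lambda}(x+\lambda)=t_F(x)$ and
$w_{p+\lambda}(x+\lambda,y)=w_p(x,y)$. So $\iota$, $r$ and $h$ commute
with $L$ and descend to continuous maps on the quotients. There $\iota$
still has the continuous left inverse $r$. Therefore it embeds
$\Delta(P)/L$ in $M(\A)$, and $h$ is a strong deformation retraction onto
its image.

It remains to recognize $\Delta(P)/L$. By Lemma \ref{lm:restriction}, a
$k$-simplex of $\Delta(\zeta)$, read backwards, is a chain
$[F_0]\to\dots\to[F_k]$ of non-identity morphisms of $\F(\A)$ together
with cones $K_0\subseteq\dots\subseteq K_k$ at these faces. By
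\eqref{eq:lift} the chain lifts to a chain of faces $F_0<\dots<F_k$,
uniquely up to translation by $L$. So the simplices of $\Delta(\zeta)$
correspond bijectively to the $L$-orbits of chains
$(F_0,K_0)<\dots<(F_k,K_k)$ in $P$. This bijection respects the omission
of vertices, and hence $\Delta(\zeta)\cong\Delta(P)/L$.
\end{proof}

\begin{es}
Let $\A$ be the point $1\in\mathbb C^*$, so that $\up\A$ is
$\mathbb Z\subset\mathbb R$. Take $v_K=\pm1$ for the two half-lines and
$v_{\mathbb R}=0$. In the strip $|x|\le\frac12$ the image of $\iota$ is
the rhombus $2|x|+|y|=1$, and
\[
  \iota(r(x,y))=\frac{(x,\ \mu\operatorname{sgn}y)}{2|x|+\mu},
  \qquad \mu=\min\{1-2|x|,\ |y|\}.
\]
Points outside the rhombus move vertically, and points inside it move
radially away from the puncture. Dividing by $\mathbb Z$ identifies the
left and right corners, and we obtain a wedge of two circles in
$\mathbb C\setminus\{0,1\}$.
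\end{es}

\begin{oss}
Since $\zeta$ is finite, Theorem \ref{thm:main} gives a finite
presentation of $\pi_1(M(\A))$, namely the edge-path presentation of
$\Delta(\zeta)$. We do not reprove the particular presentation that is
derived as an application in \cite[Theorem 2]{dD}. As stated in the arXiv
text, it needs further relations. Indeed, it has $n$ generators plus one
for each cell of codimension one, and each of its relations equates two
reorderings of the same product. For the arrangement
$\{t=1,\ s=1,\ s=-1\}$ in $(\mathbb C^*)^2$, which has four such cells,
it therefore abelianizes to $\mathbb Z^6$. But the complement is
$(\mathbb C\setminus\{0,1\})\times(\mathbb C\setminus\{0,\pm1\})$, whose
first homology group is $\mathbb Z^5$.
\end{oss}

\end{document}
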